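\documentclass[reprint,aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\rD}{r_\text{DS}}
\allowdisplaybreaks

\begin{document}

\title{Retardation, onset and hysteresis in dynamical scalarization on generic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two compact objects that carry no scalar charge in isolation can become charged when they are close enough.
The nonadiabatic stage of this dynamical scalarization has been followed numerically, in simulations and in an oscillator model with instantaneous coupling.
We show that, near the critical point, the scalar mode is overdamped and relaxes on the light-crossing time of the binary, so that retardation enters at leading order.
For unequal bodies on generic slow orbits, we prove that the retarded charges are bounded on both sides, for all times, by solutions of one first-order equation.
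This gives the instability threshold at every eccentricity.
It also shows that eccentric binaries can enter a hysteresis cycle, whose energy loss appears at $-1.5$ post-Newtonian order relative to quadrupole emission.
For quasi-circular inspirals, we obtain the growth of the charges and the delayed onset frequency in closed form.
\end{abstract}

\maketitle

\section{Introduction}

A scalar field that is nearly invisible in the solar system can be strongly excited by a neutron star, as Damour and Esposito-Far\`ese (DEF) discovered~\cite{DEF}.
In a binary, the excitation can be triggered by the approach of the companion~\cite{Barausse}.
This dynamical scalarization (DS) has been modeled by a feedback iteration~\cite{Palenzuela,Ponce}, by a resummed post-Newtonian (PN) expansion~\cite{SB}, and by a worldline effective action~\cite{SSS,KSSB}.
It also occurs for black holes~\cite{Julie}.
All these models are adiabatic: the charges are in equilibrium at each separation $r$, and they appear when $r$ falls below a radius $\rD$.

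Khalil, Mendes, Ortiz and Steinhoff~\cite{KMOS} went beyond that approximation.
They treated each charge as an oscillator, matched its kinetic coefficient to a quasi-normal mode, and integrated the binary numerically with an instantaneous coupling and radiation reaction.
They found that the kinetic coefficient diverges at the critical mass, that the onset is delayed, and that on eccentric orbits growth starts roughly when the semi-major axis crosses $\rD$.
Recent simulations confirm that the finite growth time matters.
Capuano \emph{et al.}~\cite{Capuano} found that their adiabatic model fails when the scalar field has too little time to develop, and Pardoe and Witek~\cite{Pardoe} simulated scalarization in hyperbolic encounters.
We know of no analytic solution of the nonadiabatic problem.

In this work, we derive and solve that problem at leading order near the critical point.
We improve on Ref.~\cite{KMOS} in four ways.
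\begin{itemize}
\item[(i)] We compute the low-frequency response of a relativistic star. The kinetic coefficient has no pole, and the leading dynamics is a pair of first-order delay equations.
\item[(ii)] We find the critical semi-major axis $a_c$ for any eccentricity $e$ and unequal bodies. It increases strictly with $e$, and $\rD<a_c<\rD(1-e^2)^{-1/4}$ for $e>0$.
\item[(iii)] We determine when and where an eccentric binary reaches saturation, and how much energy it then loses per orbit.
\item[(iv)] We give the onset frequency of a quasi-circular inspiral, including its nonadiabatic 1.5PN term.
\end{itemize}

Several of our tools come from other fields.
Delay equations for point interactions of a wave field appear in Ref.~\cite{Noja} for fixed nonlinear centers, and a moving linear scatterer is treated in Ref.~\cite{Li}.
Our matching is a gravitational version of the Coulomb-modified effective-range expansion~\cite{Bethe}.
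We also use the comparison method for delay equations~\cite{Smith}, the stop operator of hysteresis theory~\cite{KP}, and the analysis of slow passage through an imperfect bifurcation~\cite{EM}.
The forms that we need are derived below.

The paper is arranged as follows.
Section~\ref{sec:eft} gives the effective action and its power counting, and Sec.~\ref{sec:binary} reduces the binary problem to one equation.
The matching is done in Sec.~\ref{sec:stt}.
Section~\ref{sec:results} treats eccentric and quasi-circular orbits, and Sec.~\ref{sec:concl} concludes.
The longer derivations are in three Appendices.
Newton's constant and the speed of light are set to one.

\section{Effective action near the critical point}
\label{sec:eft}

In this section, we identify the terms that govern the charges at leading order.
As in Refs.~\cite{KSSB,KMOS}, each nonspinning body has the action
\begin{align}
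S&=\int d\tau\left[\frac{c_{\dot q^2}}{2}\Big(\frac{dq}{d\tau}\Big)^2+(\varphi+\varphi_0)q-m-V(q)\right],\nonumber\\
V&=\frac{c}{2}q^2+\frac{\lambda}{4}q^4 .
\end{align}
Here $\varphi$ is a massless scalar and $\varphi_0\ge0$ is its cosmological value.
In the notation of those references, $c=c_{(2)}$ and $\lambda=c_{(4)}/6$.
We take $c>0$ and $\lambda>0$, so the bodies are unscalarized in isolation and the static transition is continuous.

In flat space, a charge produces the field $q(\tau_\text{ret})/\rho$, where $\rho$ is the retarded distance in its rest frame.
Its regular self-field, half the retarded minus half the advanced field, equals $-dq/d\tau$ on the worldline.
For bodies $A$ and $B$, this gives
\begin{equation}\label{full}
c_{\dot q^2,A}\frac{d^2q_A}{d\tau^2}+\Gamma_A\frac{dq_A}{d\tau}+V_A'(q_A)=\varphi_0+\frac{q_B(\tau_\text{ret})}{\rho}.
\end{equation}
Every equation written for $A$ also holds with $A\leftrightarrow B$.

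For a star, $\Gamma=1$, corresponding to the radiated power $\dot q^2$.
A black hole of radius $r_H$ also absorbs the power $r_H^2\dot\varphi_H^2$.
If its critical static mode has the horizon value $\varphi_H=f_Hq$, energy balance gives $\Gamma=1+r_H^2f_H^2$.
Jin and Han~\cite{Jin} used the same two loss channels for an isolated black hole near a turning point.
We allow any $\Gamma_{A,B}\ge1$.

Nontrivial static solutions with $\varphi_0=0$ exist for $r<\rD$, where
\begin{equation}
\rD=(c_Ac_B)^{-1/2}.
\end{equation}
Our small parameter is $v=(M/\rD)^{1/2}$, with $M=m_A+m_B$.
We count the radii of the bodies as $O(M)$, take $\lambda\sim M^{-3}$, and keep the ratios between the two bodies' parameters fixed.
Saturated charges then obey $q^2\sim c/\lambda\sim M^2v^2$.
The scalar force is a 1PN perturbation, and the orbit is Keplerian at leading order.

The damping term balances $cq$ on the time scale $1/c\sim\rD$.
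We show in Sec.~\ref{sec:stt} that, on this scale, $c_{\dot q^2}=O(M\ln v)$.
This is also the size suggested by dimensional analysis, and we adopt it for black holes.
The kinetic term is thus of relative order $v^2\ln v$.
So are gravitational corrections to the propagation of $\varphi$, and we drop both.

The retardation cannot be dropped, because the delay $r$ is as long as the relaxation time.
Expanding $q_B(t-r)/r\simeq q_B/r-\dot q_B$ reproduces the coupling and the monopole reaction force of Ref.~\cite{KMOS}.
That expansion is controlled only when the charges change little in one light-crossing time.

\section{Binary dynamics with retardation}
\label{sec:binary}

In this section, we reduce the equations for the two charges to a single ordinary differential equation.

Let $\bm y_A-\bm y_B=r\bm n$ and $X_A=m_A/M$.
A signal that reaches $A$ at time $t$ left $B$ at $t-d_A$, where $d_A=r[1+\bm n\cdot\bm v_B+O(v^2)]$.
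In the center-of-mass frame, $\bm n\cdot\bm v_B=-X_A\dot r$.
Terms linear in the velocity cancel in $\rho$, leaving $\rho=r[1+O(v^2)]$.
Equation~\eqref{full} becomes
\begin{align}\label{dde}
\Gamma_A\dot q_A+c_Aq_A+\lambda_Aq_A^3&=\varphi_0+\frac{q_B(t-d_A)}{r},\\
d_A&=r(1-X_A\dot r).\nonumber
\end{align}

\subsection{Local growth rate}

At fixed $r$, the linear homogeneous part of Eq.~\eqref{dde} has the solution $q_A=\alpha_A\ee^{st}$, with
\begin{equation}\label{rate}
(\Gamma_As+c_A)(\Gamma_Bs+c_B)=\frac{\ee^{-2sr}}{r^2}.
\end{equation}
Where both factors are positive, the left side increases from zero with $s$, while the right side decreases.
There is therefore exactly one root $s(r)$ in that range.
It is analytic in $r$ and has the sign of $\rD-r$.
The amplitudes are positive, with $\alpha_A^2/\alpha_B^2=(\Gamma_Bs+c_B)/(\Gamma_As+c_A)$.
We normalize them by
\begin{equation}\label{norm}
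\Gamma_A\alpha_A^2+\Gamma_B\alpha_B^2+2\ee^{-sr}\alpha_A\alpha_B=1 .
\end{equation}

For identical stars, $s=\mathcal W_0(\ee^{cr})/r-c$, where $\mathcal W_k$ are the branches of the Lambert function.
In that case Eq.~\eqref{rate} is the two-center binding condition familiar from the Efimov effect~\cite{Fonseca}.

\subsection{Reduction to one equation}

For the binary, we measure lengths and times in units of $\rD$, and charges in units of $(\bar\lambda\rD)^{-1/2}$, where $\bar\lambda=\sqrt{\lambda_A\lambda_B}$.
Then $c_Ac_B=\lambda_A\lambda_B=1$, and $\varphi_0$ takes the value $\ee^{-N}$, where in physical units
\begin{equation}
N=-\ln\big(\varphi_0\,\bar\lambda^{1/2}\rD^{3/2}\big).
\end{equation}
This is the number of $e$-folds between the cosmologically induced charge and saturation.

\emph{Reduction theorem.}
Let $r(t)$ stay in a fixed compact subset of $(0,\infty)$, with $|\dot r|\le\epsilon$ and $|\ddot r|\le\epsilon^2$.
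Choose $Q_0>0$ with $\varphi_0\le Q_0\le1$.
Suppose that $q_{A,B}/Q_0$ lie between two fixed positive constants on an initial interval as long as the maximal delay.
Then there are constants $C$ and $C'$ such that, for small $\epsilon$ and at all later times,
\begin{equation}\label{bounds}
Q_-(t)/C'\le q_{A,B}(t)\le C'Q_+(t),
\end{equation}
where $Q_\pm$ start from $Q_0$ and obey
\begin{equation}\label{ode}
\dot Q_\pm=\varphi_0+\big[s(r(t))\pm C\epsilon^2\big]Q_\pm-Q_\pm^3 .
\end{equation}
The constants do not depend on $\epsilon$, $\varphi_0$, $Q_0$ or the particular orbit, and $C$ does not depend on the initial data.
For data of arbitrary sign, the upper bound holds for $|q_{A,B}|$.

The proof is in Appendix~\ref{app:bounds}.
The theorem includes saturation and does not require $r$ to be near $\rD$.
The error in the rate is $O(\epsilon^2)$ because the correction linear in $\dot r$ is a total derivative, which Eq.~\eqref{norm} absorbs.

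\section{Matching in a scalar-tensor model}
\label{sec:stt}

In this section, we compute $\Gamma$ and $c_{\dot q^2}$ for a star in DEF theory.
Here and in Appendix~\ref{app:response}, we use physical units and $r$ is the areal radius.

Consider an unscalarized star of mass $m$, with metric $-\ee^{2\Phi}dt^2+\ee^{2\Psi}dr^2+r^2d\Omega^2$ and stress-energy trace $T$.
Linear scalar perturbations decouple and obey $\Box\varphi=-4\pi\beta T\varphi$, where $\beta$ is the DEF coupling.
For $\varphi=\ee^{st}f(r)$ with $s>0$,
\begin{equation}\label{SL}
(Pf')'=W\big(s^2-4\pi\beta T\ee^{2\Phi}\big)f,
\end{equation}
where $P=r^2\ee^{\Phi-\Psi}$ and $W=r^2\ee^{\Psi-\Phi}$.
The static exterior solutions are $1$ and $L=-\ln(1-2m/r)/(2m)\simeq1/r$.

Fix a radius $R$ outside the star.
Let $f_s$ be the solution that is regular at the center, and $g_s$ the one that decays at infinity.
Normalize both to unit charge, $Pf_s'=Pg_s'=-1$ at $R$.
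The field $qf_s$ is the sum of the emitted field $qg_s$ and an applied field, whose gradient vanishes at $R$ and whose value there is $qD(s)$, with
\begin{equation}
D(s)=f_s(R)-g_s(R).
\end{equation}
This inverse response is to be matched to $c+\Gamma s+c_{\dot q^2}s^2$.
In the static limit, $f_0=c+L$ outside the star.

Appendix~\ref{app:response} shows that
\begin{equation}\label{D}
D(s)=c+s+s^2\big[K-4m\ln(2\ee^{\gamma_E}sR)\big]+o(s^2),
\end{equation}
where $\gamma_E$ is Euler's constant and
\begin{align}\label{K}
K={}&m+\int_0^RWf_0^2\,dr\nonumber\\
&+\lim_{r\to\infty}\left[\int_R^rWL^2\,dr'-r-4m\ln\frac rR\right].
\end{align}
Hence $\Gamma=1$, and $c_{\dot q^2}$ is the bracket in Eq.~\eqref{D}.
Its logarithm comes from scattering off the exterior curvature.
At the critical mass, $f_0$ is the regular zero mode with $f_0=L$ outside.
Thus $K$ is finite and continuous there, for any equation of state.

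The slow root of Eq.~\eqref{full} for an isolated star is consequently $s\simeq-c$, and the mode is overdamped.
This accounts for two features of Ref.~\cite{KMOS}, where the mode frequency $\omega$ was matched to an underdamped oscillator.
First, the prescription $c_{\dot q^2}=c/|\omega|^2$ returns $1/c$, which is the divergence found there.
Second, the estimate $|\omega|^2/(2|\operatorname{Im}\omega|)$ for $c$ returns $c/2$, which is the discrepancy of about $50\%$ reported in its Appendix~A.

The values quoted there for baryon mass $1.2M_\odot$, namely $c=0.01716$ and $c_{\dot q^2}=53.7$ in solar units, correspond to $|\omega|=0.0179$.
This is indeed close to $c$.\footnote{At the critical mass, the global polynomial fits of Ref.~\cite{KMOS} for $c$ and $\operatorname{Im}\omega$ both vanish linearly, as predicted. Their slopes differ by about $25\%$, which we cannot trace without the underlying data.}

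\section{Results for the binary dynamics}
\label{sec:results}

In this section, we apply the reduction to eccentric orbits and then resolve the onset in a quasi-circular inspiral.
We use the units of Sec.~\ref{sec:binary} and define
\begin{equation}
\bar\Gamma=\sqrt{\Gamma_A\Gamma_B},\qquad
\kappa=\frac{\Gamma_Ac_B+\Gamma_Bc_A}{2\sqrt{c_Ac_B}}\ge\bar\Gamma\ge1 .
\end{equation}
Identical stars have $\kappa=\bar\Gamma=1$.
In terms of $w=rs$, Eq.~\eqref{rate} reads
\begin{equation}\label{w}
\bar\Gamma^2w^2+2\kappa rw+r^2=\ee^{-2w}.
\end{equation}
At $r=1$ it gives
\begin{equation}\label{wder}
w=0,\quad w'=-\frac1{\kappa+1},\quad w''=\frac{1+\kappa^2-\bar\Gamma^2}{(\kappa+1)^3}.
\end{equation}

\subsection{Threshold on eccentric orbits}

Take $\varphi_0=0$ and a Kepler orbit $r=a(1-e\cos u)$, for which $\epsilon=O(v)$.
Let $\langle s\rangle$ be the time average of $s$.
If $\langle s\rangle<-C\epsilon^2$, then $Q_+\to0$, and every solution of Eq.~\eqref{dde} decays.
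If $\langle s\rangle>C\epsilon^2$, the linear equation
\begin{equation}
\frac{d}{dt}Q_-^{-2}=2-2(s-C\epsilon^2)Q_-^{-2}
\end{equation}
has bounded solutions, so positive charges stay bounded away from zero.

Since $s\,dt=\sqrt a\,w\,du/v$, the threshold is the root $a=a_c(e)$ of
\begin{equation}\label{threshold}
\int_0^\pi w\big(a(1-e\cos u)\big)\,du=0,
\end{equation}
up to an error $O(v^2)$.

To analyze it, note that $w(r)$ is the zero level set of
\[
\ln(\Gamma_Aw+c_Ar)+\ln(\Gamma_Bw+c_Br)+2w .
\]
This function is concave and increases in both variables, so $w$ is decreasing and convex.
Being analytic with $w''(1)>0$, it is strictly convex.
The integral in Eq.~\eqref{threshold} therefore decreases strictly with $a$, from positive to negative values.
Pairing $u$ with $\pi-u$ shows that it increases strictly with $e$.
Hence $a_c$ is unique and increases strictly from $a_c(0)=1$.
Equation~\eqref{wder} gives
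\begin{equation}\label{smalle}
\frac{a_c}{\rD}=1+\frac{1+\kappa^2-\bar\Gamma^2}{4(\kappa+1)^2}\,e^2+O(e^4).
\end{equation}

We next bound $a_c$ from above.
Equation~\eqref{w} implies $w<1$.
By convexity, the average of $w$ over $u$ is at most the mean of its values at periastron and apastron.
It follows that $|w|<1$ along the critical orbit.

Both factors in Eq.~\eqref{rate} are positive, so $r+\bar\Gamma w>0$.
Writing Eq.~\eqref{w} as $(r+\bar\Gamma w)^2=\ee^{-2w}-2(\kappa-\bar\Gamma)rw$ then shows that $rw\le w(\ee^{-w}-\bar\Gamma w)$ for either sign of $w$.
Consequently,
\begin{align}
1-r^2-2(\kappa+1)rw&=1+\bar\Gamma^2w^2-\ee^{-2w}-2rw\nonumber\\
&\ge1+(\bar\Gamma+1)^2w^2-(\ee^{-w}+w)^2\nonumber\\
&\ge w^2,
\end{align}
where we used $0<\ee^{-w}+w\le1+w^2$ for $|w|\le1$.
Dividing by $r$ and integrating over $u$ gives $a_c^{-1}(1-e^2)^{-1/2}>a_c$.
Thus
\begin{equation}\label{acbounds}
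1<\frac{a_c}{\rD}<(1-e^2)^{-1/4},\qquad 0<e<1 .
\end{equation}
The upper bound is sharp, because $2(\kappa+1)w\to1/r-r$ as $\kappa\to\infty$ at fixed $\bar\Gamma$.

For identical stars, Eq.~\eqref{smalle} gives the small shift $e^2/16$.
This explains why the semi-major axis was a good indicator in the equal-mass examples of Ref.~\cite{KMOS}.
The rule fails when one body is much closer to criticality than the other.
At $e=0.9$, the shift then approaches $51\%$.

\subsection{Hysteresis and energy loss}

Now let $\varphi_0>0$, and let the orbit cross $\rD$, so that $a(1-e)<1<a(1+e)$.
The numbers of $e$-folds gained inside $\rD$ and lost outside it during one orbit are
\begin{equation}
G_\pm=\frac{\sqrt a}{v}\int_0^{2\pi}\max(\pm w,0)\,du .
\end{equation}
We start at apastron with charges of order $\varphi_0$.
We let $v\to0$ at fixed $a$, $e$ and $vN>0$, and follow any fixed number of orbits.

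\emph{If $G_+<\min(N,G_-)$, the charges remain exponentially small. If instead}
\begin{equation}\label{criterion}
G_+>\min(N,G_-),
\end{equation}
\emph{the binary enters the following cycle after finitely many orbits.
The charges are negligible at the inbound crossing of $\rD$, at time $t_\text{in}$, and remain so until the time $t_*$ given by}
\begin{equation}\label{jump}
\int_{t_\text{in}}^{t_*}s\,dt=\min(N,G_-).
\end{equation}
\emph{They then jump to the adiabatic solution, and follow it until the outbound crossing.}

To prove this, set $y=v\ln Q_\pm$ and $\xi=vt$.
Equation~\eqref{ode} becomes
\begin{equation}
\frac{dy}{d\xi}=s+\ee^{-(vN+y)/v}-\ee^{2y/v}+O(v^2).
\end{equation}
By Eq.~\eqref{range}, the right side is uniformly bounded, and every limit of $y$ takes values in $[-vN,0]$.
Such a limit obeys $dy/d\xi\ge s$ where $y<0$, and $dy/d\xi\le s$ where $y>-vN$.
These conditions fix it uniquely, since the larger of two candidates cannot have the larger derivative.

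Both $Q_+$ and $Q_-$ therefore give the same limit, which moves at the rate $s$ and stops at the ends of the interval.
By Eq.~\eqref{bounds}, it is also the limit of $v\ln q_{A,B}$.
Let $n=-y/v$ at the inbound crossing.
Initially $n=N$, and one orbit maps
\begin{equation}
n\mapsto\min\big\{N,\ \max(n-G_+,0)+G_-\big\}.
\end{equation}
If $G_+<\min(N,G_-)$, then $n=N$ always and $y$ never reaches zero.
If $G_+>N$, then $n=\min(N,G_-)$ after one orbit.
If $G_-<G_+\le N$, then $n$ drops by $G_+-G_-$ per orbit until it stops at $G_-$.
This proves Eqs.~\eqref{criterion} and \eqref{jump}.

After $t_*$ we have $y\to0$ and $s>0$.
Since $Q_-$ grows at a rate of at least $s/4$ while $Q_-^2<s/2$, it becomes of order one within a vanishing fraction of the orbit.
Appendix~\ref{app:adiabatic} shows that the charges then approach their adiabatic values, which completes the proof.

Equation~\eqref{criterion} contains two routes to saturation.
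The condition $G_+>G_-$ is the cumulative instability $a<a_c$.
The condition $G_+>N$ means saturation in a single passage, and makes the transient DS of Ref.~\cite{Palenzuela} quantitative.
For a periastron at $r=1-\delta_p$ with $\delta_p\ll e$, we have $w\simeq(\delta_p-aeu^2/2)/(\kappa+1)$, and this condition becomes
\begin{equation}
\delta_p^3>\frac{9}{32}\,e\,(\kappa+1)^2v^2N^2 .
\end{equation}

The cycle extracts energy from the orbit.
Up to relative corrections $O(v)$, the scalar force on $A$ is
\begin{equation}
-q_A\left[\frac{q_B(t-r)}{r^2}+\frac{\dot q_B(t-r)}{r}\right]\bm n .
\end{equation}
It is bounded in our units, so the work done during the short jump is negligible.
On the adiabatic branch, the force reduces to $-U'(r)\bm n$, where
\begin{equation}
U(r)=\min_{q_A,q_B}\left[V_A+V_B-\frac{q_Aq_B}{r}\right].
\end{equation}
It acts from $r_*=r(t_*)$ until the outbound crossing, where $U=0$.
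The orbital energy lost per cycle is therefore
\begin{equation}\label{loss}
\Delta E=-U(r_*).
\end{equation}
For identical bodies, in physical units,
\begin{equation}
\Delta E=\frac{3}{c_{(4)}}\left(\frac1{r_*}-\frac1{\rD}\right)^2 .
\end{equation}

This loss is $O(Mv^4)$, whereas quadrupole radiation removes $O(Mv^7)$ per orbit.
The cycle is thus a $-1.5$PN effect.
It is absent from adiabatic models, in which the work done by $-U'$ cancels between the inbound and outbound legs.

The binding energy changes by a fraction $O(v^2)$ per cycle, which justifies the use of a Kepler orbit above.
The force is central up to $O(v)$, so the angular momentum changes by a fraction of at most $O(v^3)$.
The orbit therefore circularizes at fixed semilatus rectum, with $\Delta a/a=-2a\,\Delta E/(m_Am_B)$ in physical units.

\subsection{Quasi-circular orbits}

In a quasi-circular inspiral, $r=1-\epsilon t+O(\epsilon^2t^2)$ near the threshold.
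Here\footnote{This is the rate of Ref.~\cite{Peters}. Reference~\cite{KMOS} prints the coefficient $64/15$, which would shorten the delay in separation by a factor of about $\sqrt3$.}
\begin{equation}
\epsilon=\frac{64}{5}\nu v^6,\qquad \nu=X_AX_B .
\end{equation}
At $r=1$, Eq.~\eqref{norm} gives $\alpha_A^2=c_B/[2(\kappa+1)]$.
With these amplitudes, Appendix~\ref{app:circular} sharpens Eq.~\eqref{bounds} to $q_A\simeq\alpha_AQ$, where
\begin{align}\label{landau}
\dot Q&=(\alpha_A+\alpha_B)\varphi_0+\sigma tQ-\Lambda Q^3,\\
\sigma&=\frac{\epsilon}{\kappa+1},\qquad\Lambda=\lambda_A\alpha_A^4+\lambda_B\alpha_B^4 .\nonumber
\end{align}
In terms of $z=\sqrt\sigma\,t$, the transition depends on one parameter,
\begin{equation}
h=(\alpha_A+\alpha_B)\,\varphi_0\,\Lambda^{1/2}\sigma^{-3/4}.
\end{equation}

For small $h$, define
\begin{equation}\label{delay}
z_*^2=-\tfrac12\mathcal W_{-1}(-8\pi^2h^4),\qquad
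\delta_*=z_*\sqrt{(\kappa+1)\epsilon},
\end{equation}
so that $z_*\ee^{-z_*^2}=2\pi h^2$.
As $h\to0$ and $\delta_*\to0$, the solution of Eq.~\eqref{dde} satisfies
\begin{equation}\label{profile}
q_A^2=\frac{\alpha_A^2\sigma t}{\Lambda}\;
\frac{1+o(1)}{1+z\,\ee^{-z^2[1+O(\delta_*)]}/(2\pi h^2)}
\end{equation}
for $1\ll z\le2z_*$.
The first factor is the adiabatic result.
The squared charges reach half of it at $z\simeq z_*$, that is, at $r\simeq\rD(1-\delta_*)$.
Up to that point, the back-reaction of the charges on the orbit changes the coefficients only by fractions $O(v^2)$ and $O(\delta_*)$.

Since $\delta_*\propto v^3z_*$, the delay is a 1.5PN effect with a logarithmic enhancement.
A consistent onset frequency also needs the 1PN shift of the adiabatic threshold; see Ref.~\cite{SB} for earlier work on such corrections.
We compute it in physical units and harmonic coordinates.
At 1PN order, $\varphi$ obeys the flat wave equation with source strengths $q\,d\tau/dt$, where $d\tau_B/dt=1-v_B^2/2-m_A/r$.
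On a circular orbit, the field of $B$ at $A$ is
\begin{equation}
q_B\frac{d\tau_B}{dt}\left[\frac1r+\frac12\partial_t^2|\bm x-\bm y_B|\right]_{\bm x=\bm y_A}
=\frac{q_B}{r}\left(1-\frac{3m_A}{2r}\right).
\end{equation}
The threshold is then $c_Ac_Br^2=1-3M/(2r)$.

The orbital frequency $\Omega$ follows from $M/r=x[1+(1-\nu/3)x]$, with $x=(M\Omega)^{2/3}$~\cite{Blanchet}.
Post-Newtonian corrections to $\sigma$ and $\Lambda$ affect the delay only at higher order.
Adding the two shifts gives the onset frequency
\begin{equation}\label{omega}
\frac{M\Omega_*}{v^3}=1-\Big(\frac38-\frac\nu2\Big)v^2
+12\sqrt{\frac{(\kappa+1)\nu}{5}}\;z_*v^3+\dots
\end{equation}
For neutron stars, every parameter of the bodies in this formula comes from static stellar models.

As an example, take two of the stars quoted in Sec.~\ref{sec:stt}, which have $c_{(4)}=0.5791$ and $M\simeq2.2$ in solar units.
Then $v^2\simeq0.038$ and $h\simeq\varphi_0/(1.8\times10^{-5})$, so a long delay requires $\varphi_0\ll10^{-5}$.
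For the value $\varphi_0=10^{-20}$ used in Ref.~\cite{KMOS}, we get $z_*\simeq8.4$ and $\delta_*\simeq0.16$.
The last term of Eq.~\eqref{omega} raises the onset frequency by about $23\%$, while the 1PN term lowers it by about $1\%$.

\section{Conclusions}
\label{sec:concl}

Near the critical point, the growth of scalar charges in a binary is limited by dissipation and by the light-travel time between the bodies.
The inertia of the mode is a higher-order effect.
The leading-order dynamics of two neutron stars therefore needs no parameter beyond those of the adiabatic theory, and a black hole adds only the horizon value of its static mode.

We have reduced this dynamics to one equation, governed by the local rate~\eqref{rate}.
From it we obtained the eccentric threshold~\eqref{threshold}, the saturation criterion~\eqref{criterion}, the energy loss~\eqref{loss}, and the onset frequency~\eqref{omega}.
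The energy loss is the leading dissipative effect for binaries in the hysteresis cycle, and waveform models of such binaries should include it.

Equation~\eqref{dde} is an effective-theory approximation, with relative corrections of order $v^2\ln v$, and our proofs concern its solutions.
At moderate $v$, those corrections can compete with the small shift~\eqref{smalle} for nearly identical stars.
We have not treated spins, a scalar mass or first-order transitions, and we have not tested the formulas against numerical relativity.
The growth rate~\eqref{rate} is the simplest prediction to test, since it requires only the linear stage of a simulation.

\appendix

\section{Low-frequency response of a star}
\label{app:response}

In this Appendix, we derive Eq.~\eqref{D}.
Outside the star, $PL'=-1$.
Green's identity for Eq.~\eqref{SL}, applied to the pairs $(f_s,f_0)$, $(g_s,L)$ and $(g_s,1)$, gives
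\begin{align}
f_s(R)&=c+L(R)+s^2\int_0^RWf_sf_0\,dr,\nonumber\\
g_s(R)&=L(R)-s^2\int_R^\infty Wg_sL\,dr,\\
1&=s^2\int_R^\infty Wg_s\,dr .\nonumber
\end{align}

Introduce the tortoise coordinate $x=r+2m\ln(r/2m-1)$, and choose $R$ so that its value $x_R$ is positive.
Write $g_s\propto\ee^{-sx}j_s(x)/r$ with $j_s(\infty)=1$.
Then $j_0=rL$ and $W\,dr=r^2dx$.
In the interior, $f_s=f_0+O(s^2)$.
Hence
\begin{align}\label{Dexact}
D&=c+s^2\int_0^RWf_0^2\,dr+\frac{I_1}{I_0}+O(s^4),\\
I_1&=\int_{x_R}^\infty\ee^{-sx}j_sj_0\,dx,\qquad
I_0=\int_{x_R}^\infty\ee^{-sx}j_s\,r\,dx .\nonumber
\end{align}

The function $j_s$ solves the Volterra equation
\begin{equation}
j_s(x)=1+\int_x^\infty\frac{1-\ee^{-2s(x'-x)}}{2s}\,\mathcal V(x')j_s(x')\,dx',
\end{equation}
where $\mathcal V=2m(r-2m)/r^4=2m/x^3+O(x^{-4}\ln x)$.
The kernel is at most $x'-x$.
One iteration and an integration by parts give, uniformly in $s\ge0$,
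\begin{equation}
j_s=1+m\int_x^\infty\ee^{-2s(x'-x)}\frac{dx'}{x'^2}+O(x^{-2}\ln x).
\end{equation}
Call the middle term $\hat j_s$.
To integrate it, we exchange the order of integration and use, for $\eta\to0$,
\begin{align}
\int_\eta^\infty\frac{\ee^{-z}}{z}\,dz&=-\gamma_E-\ln\eta+o(1),\nonumber\\
\int_\eta^\infty\frac{\ee^{-z}-\ee^{-2z}}{z^2}\,dz&=1-\gamma_E-\ln4\eta+o(1).
\end{align}

In $I_1$, the product $j_sj_0$ is $1+m/x+\hat j_s$ plus a remainder with an integrable bound.
Up to $o(1)$, the three terms contribute
\[
\frac1s-x_R,\quad -m(\gamma_E+\ln sx_R),\quad -m(\gamma_E+\ln4sx_R).
\]
By dominated convergence, the remainder may be evaluated at $s=0$.
Thus
\begin{equation}
I_1=\frac1s+\lim_{x\to\infty}\left[\int_{x_R}^xj_0^2\,dx'-x-2m\ln(2\ee^{\gamma_E}sx)\right]+o(1).
\end{equation}

In $I_0$, we have $j_sr=x-2m\ln(x/2m)+x\hat j_s+O(x^{-1}\ln x)$.
Up to $o(s)$, the three terms contribute $1$, $2ms(\gamma_E+\ln2ms)$ and $ms(2\ln2-1)$ to $s^2I_0$.
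Thus
\begin{equation}
s^2I_0=1+ms\big[2\ln(4\ee^{\gamma_E}ms)-1\big]+o(s).
\end{equation}
Inserting the ratio into Eq.~\eqref{Dexact}, and expressing $x$ through $r$, gives Eqs.~\eqref{D} and \eqref{K}.
The estimates are uniform in a neighborhood of the critical mass.

\section{Bounds on the retarded charges}
\label{app:bounds}

In this Appendix, we prove the reduction theorem.
Define
\begin{align}
\mathcal L_A[\psi]&=\Gamma_A\dot\psi_A+c_A\psi_A-\psi_B(t-d_A)/r,\nonumber\\
\mathcal R_A[\psi]&=\mathcal L_A[\psi]+\lambda_A\psi_A^3-\varphi_0 .
\end{align}
We call $\psi$ a supersolution if $\mathcal R_{A,B}[\psi]\ge0$, and a subsolution if $\mathcal R_{A,B}[\psi]\le0$.

A supersolution that lies above $q$ on an interval as long as the maximal delay stays above it.
To see this, advance in steps shorter than the minimal delay.
On each step the delayed terms are already ordered, and the comparison theorem for one ordinary differential equation applies to each charge.
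The same argument covers subsolutions.
Since $\lambda_A>0$, it also gives global existence.

\subsection{Approximate linear solution}

Try
\begin{equation}
\chi_A=\ee^{\Sigma(t)}\big[\alpha_A(r)+\dot r\,b_A(r)\big],\qquad\dot\Sigma=s(r).
\end{equation}
With primes denoting $d/dr$, the assumptions on the orbit give
\begin{equation}
\Sigma(t-d_A)=\Sigma(t)-sr+\dot r\left(srX_A+\tfrac12s'r^2\right)+O(\epsilon^2).
\end{equation}
The terms of order $\epsilon^0$ in $\mathcal L_A[\chi]$ cancel by the definition of $s$ and $\alpha$.
Those of order $\epsilon$ cancel if
\begin{align}\label{bsys}
&(\Gamma_As+c_A)b_A-\frac{\ee^{-sr}}{r}b_B=-\Gamma_A\alpha_A'\nonumber\\
&\qquad+\ee^{-sr}\left[\left(sX_A+\tfrac12s'r\right)\alpha_B-\alpha_B'\right].
\end{align}

The matrix acting on $b$ is symmetric, and its kernel is spanned by $\alpha$.
Contracting the right side with $\alpha$, and using $X_A+X_B=1$, gives
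\begin{equation}
-\tfrac12\left(\Gamma_A\alpha_A^2+\Gamma_B\alpha_B^2+2\ee^{-sr}\alpha_A\alpha_B\right)' .
\end{equation}
This vanishes by Eq.~\eqref{norm}.
Equation~\eqref{bsys} therefore has a smooth solution orthogonal to $\alpha$.
With that choice, $\mathcal L_A[\chi]=O(\epsilon^2)\ee^\Sigma$.
For small $\epsilon$, the functions $\chi_A\ee^{-\Sigma}$ lie between positive constants.

\subsection{Nonlinear bounds}

Let $S=3+\max|s|$, and take $\epsilon$ so small that $C\epsilon^2\le1$.
The sign of Eq.~\eqref{ode} at the endpoints shows that
\begin{equation}\label{range}
\varphi_0/S\le Q_\pm\le\sqrt S .
\end{equation}
Write $Q_\pm=Y\ee^\Sigma$.
Then $\dot Y=\zeta Y$, where
\begin{equation}
\zeta=\pm C\epsilon^2+\varphi_0/Q_\pm-Q_\pm^2,\qquad|\zeta|\le2S+1 .
\end{equation}
Over one delay, $Y$, $Q_\pm$ and $\chi$ thus change by bounded factors, independently of $C$.
We now use the identity
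\begin{align}
\mathcal L_A[Y\chi]={}&Y\mathcal L_A[\chi]+\Gamma_A\chi_A\zeta Y\nonumber\\
&+\frac{\chi_B(t-d_A)}{r}\int_{t-d_A}^t\zeta Y\,dt' .
\end{align}

Each of the three terms of $\zeta$ has a fixed sign and enters with positive weights.
Its contribution equals its value at $t$, times $Q_\pm(t)$, times a factor between $k$ and $1/k$.
Here $k>0$ is independent of $C$.
Also, $|Y\mathcal L_A[\chi]|\le C_0\epsilon^2Q_\pm$.
Choosing $C=C_0/k$ gives
\begin{align}
\mathcal L_A[Y\chi]&\ge k\varphi_0-Q_+^3/k&&\text{for }Q_+,\nonumber\\
\mathcal L_A[Y\chi]&\le\varphi_0/k-kQ_-^3&&\text{for }Q_- .
\end{align}

The quantity $\lambda_A(Y\chi_A)^3$ lies between $k_1Q_\pm^3$ and $Q_\pm^3/k_1$, for some $k_1>0$.
For a constant $\mu>0$, the two cases therefore give
\begin{align}
\mathcal R_A[\mu Y\chi]&\ge(\mu k-1)\varphi_0+\mu(\mu^2k_1-1/k)Q_+^3,\nonumber\\
\mathcal R_A[\mu Y\chi]&\le(\mu/k-1)\varphi_0+\mu(\mu^2/k_1-k)Q_-^3 .
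\end{align}
A large $\mu$ gives a supersolution above the initial data, and a small $\mu$ gives a subsolution below them.
This proves Eq.~\eqref{bounds}.
Since $\varphi_0\ge0$, the negative of a supersolution is a subsolution, which gives the bound on $|q_A|$.

\subsection{Approach to the adiabatic branch}
\label{app:adiabatic}

For $r<1$ and $\varphi_0=0$, the static equations are $q_B=rV_A'(q_A)$ and $q_A=rV_B'(q_B)$.
Their composition, divided by $q_A$, increases from $r^2$ to infinity with positive derivative.
There is thus a unique positive solution $q^\text{ad}(r)$, and it is smooth.
On compact subsets of $0<r<1$, and for bounded $\mu(t)$ with $|\dot\mu|\le\sqrt\epsilon$,
\begin{equation}
\mathcal R_A[\mu q^\text{ad}]=\lambda_A(q_A^\text{ad})^3\mu(\mu^2-1)+O(\sqrt\epsilon+\varphi_0).
\end{equation}

Suppose that the charges lie between positive constants over one delay, and fix a small $\eta>0$.
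Lower $\mu$ from a large constant to $1+\eta$ at the rate $\sqrt\epsilon$, and then hold it fixed.
For small $\epsilon$ and $\varphi_0$, this gives a supersolution.
Raising $\mu$ from a small constant to $1-\eta$ gives a subsolution.
Hence $|q_A/q_A^\text{ad}-1|\le\eta$ after a time $O(\epsilon^{-1/2})$, which is a vanishing fraction of the orbit.

\section{Slow passage through the threshold}
\label{app:circular}

In this Appendix, we derive Eqs.~\eqref{landau} and \eqref{profile}.
Put $\theta=2\delta_*$, and work in the window $|\epsilon t|\le\theta$.
In our limit, $\sqrt\epsilon\ll\theta\ll1$ and $\varphi_0\le\theta^{3/2}$.

The binary starts at a wider separation with nonnegative charges $O(\varphi_0)$.
Zero is a subsolution.
The static linear solution at any $r_1>1$ is a supersolution while $r\ge r_1$.
The charges therefore obey $0\le q_A\le O(\varphi_0/\theta)$ on the first delay interval of the window.

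Let $F$ be the right side of Eq.~\eqref{landau}, and now define $Q_\pm$ by
\begin{equation}\label{Qpm}
\dot Q=F\pm C\theta\,\Theta,\quad
\Theta=\varphi_0+\sqrt{\epsilon^2t^2+\epsilon}\;Q+Q^3 .
\end{equation}
At the start of the window, take $Q_-=0$, and take $Q_+$ to be a large multiple of $\varphi_0/\theta$.
For small $C\theta$, we have $Q^2=O(\theta)$ and $\dot Q=O(\Theta)$.
Both $\ddot Q$ and $\dot\Theta$ are $O(\theta\Theta)$.
The implied constants do not depend on $C$.

Try $\psi_A=\alpha_AQ+b_A$, where $b_A$ is now a constant linear combination of $\varphi_0$, $\epsilon tQ$ and $Q^3$.
Then $\dot b_A=O(\theta\Theta)$.
Using $c_A\alpha_A=\alpha_B$, we find
\begin{align}
\mathcal R_A[\psi]={}&c_Ab_A-b_B+(\Gamma_A\alpha_A+\alpha_B)\dot Q\nonumber\\
&+\lambda_A\alpha_A^3Q^3-\varphi_0-\epsilon t\alpha_BQ+O(\theta\Theta).
\end{align}
With $\dot Q$ replaced by $F$, the displayed terms without $b$ are orthogonal to $\alpha$.
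This follows from Eq.~\eqref{norm} and $\sigma=2\epsilon\alpha_A\alpha_B$.
We can thus choose $b$ to cancel them, leaving
\begin{equation}
\mathcal R_A[\psi]=\pm C\theta(\Gamma_A\alpha_A+\alpha_B)\Theta+O(\theta\Theta).
\end{equation}

For large $C$, these are a supersolution and a subsolution.
We may add a multiple of $\varphi_0\alpha_A$ to $b_A$, and we use this freedom to make the subsolution negative on the first delay interval.
The two functions then enclose the charges throughout the window.
For $t\ge0$, we have $Q\gtrsim\varphi_0/\sqrt\epsilon$, so $b_A=O(\theta)Q$.

Finally, set $Q_\pm=\sigma^{1/4}\Lambda^{-1/2}p(z)$.
Equation~\eqref{Qpm} becomes
\begin{align}
\frac{dp}{dz}={}&h[1+O(\theta)]+\big[z+O(\theta)(1+|z|)\big]p\nonumber\\
&-[1+O(\theta)]p^3,
\end{align}
with $p=O(h)$ at $z=-2z_*$.
Choose $z_1\to\infty$ with $z_1\le z_*/2$ and $\theta z_1^2\to0$.
Up to $z_1$, the linear solution bounds $p$ from above, so the cubic term changes $\ln p$ by at most $O(h^2\ee^{z_1^2})=o(1)$.
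The initial value is damped away, and the Gaussian integral of the source gives
\begin{equation}
p(z_1)=\sqrt{2\pi}\,h\,\ee^{z_1^2/2}\,[1+o(1)] .
\end{equation}

Beyond $z_1$, omitting the source leaves a linear equation for the inverse square of the amplitude.
Its solution $\tilde p$, with $\tilde p(z_1)=p(z_1)$, is
\begin{equation}
\tilde p^{-2}=\left[\frac{\ee^{-z^2[1+O(\theta)]}}{2\pi h^2}+\frac1z\right][1+o(1)] .
\end{equation}
Comparison gives $p\ge\tilde p$, and therefore
\begin{equation}
0\le\ln\frac{p}{\tilde p}\le2h\int_{z_1}^{2z_*}\frac{dz}{\tilde p}=o(1).
\end{equation}
Both bounds on the charges thus have the form~\eqref{profile}.

\end{document}
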